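# Quartic isoparametric cones are strongly integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n\subset S^{n+1}$ be any minimal isoparametric hypersurface with four principal curvatures, homogeneous or not. We prove that all Jacobi fields of degree 0 and 1 on the cone over $M$ come from translations and rotations. We also determine the Morse index of $M$: it is $(n+2)(n+3)(n+7)/6$ for $n\ge 8$, and $49$, $92$ for $n=4,6$.

## 1. Introduction

A regular minimal cone is *strongly integrable* if its homogeneous Jacobi fields of degree 0 and 1 are generated by translations and rotations. Conditions of this kind underlie the convergence theorem of Allard–Almgren [AA], Simon's uniqueness theorem for cylindrical tangent cones [Si], and generic regularity in dimension 11 [CMSW]. Whether every regular area-minimizing hypercone is strongly integrable is raised in [CMSW, §1].

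The classical minimizing hypercones are cones over minimal isoparametric hypersurfaces with $g=2,3,4$ principal curvatures. The case $g=4$ contains infinitely many minimizing cones, including inhomogeneous ones [FK]. To my knowledge, the best previous results are the following.

- For $g=2$, strong integrability is classical [AA, SS]. For $g=3$, Solomon computed the spectrum [So1].
- For $g=4$, the first nonzero Laplace eigenvalue is $n$ (Tang–Yan [TY]), and $2n$ is an eigenvalue (Solomon [So2]). Whether $2n$ is the second one is left open in [Ge]. Strong integrability concerns the eigenvalues $3n$ and $4n$.
- Ball–Madnick–Semmelmann [BMS] treated two homogeneous examples with $g=4$, in $S^5$ and $S^9$, with computer assistance. Both cones are unstable. They leave the other cases open.
- In higher codimension, Ding–Zhang [DZ] recently proved strong integrability of the Lawson–Osserman cone.

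We settle the case $g=4$ completely. Our Laplacian $\Delta$ is nonnegative, and $x,\nu$ denote the position vector and unit normal of $M$. Put
$$r_2=\binom{n+3}{2}-1,\qquad r_3=\binom{n+4}{3}-2(n+2).$$

**Theorem 1.** *Let $M^n\subset S^{n+1}$ be a closed connected minimal isoparametric hypersurface with $g=4$. The spectrum of $\Delta$ in $[0,4n]$ is as follows.*

| Eigenvalues | Eigenfunctions, or total multiplicity |
|---|---|
| $0$ | constants |
| $n$ | $\langle e,x\rangle$, $e\in\mathbb R^{n+2}$ |
| in $[2n,2n+4)$ | $r_2$ |
| $3n$ | $\langle e,\nu\rangle$, $e\in\mathbb R^{n+2}$ |
| in $(3n,4n)$ | $r_3$ if $n\ge8$; $16$ if $n=4$; $40$ if $n=6$ |
| $4n$ | $\langle\Omega x,\nu\rangle$, $\Omega\in\mathfrak{so}(n+2)$ |

**Corollary 2.** *Let $C$ be the cone over $M$.*

1. *$C$ is strongly integrable, and every minimal hypersurface sufficiently $C^{2,\alpha}$-close to $M$ is a rotation of $M$.*
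2. *The index of $M$ is $(n+2)(n+3)(n+7)/6$ for $n\ge8$, is $49$ for $n=4$, and is $92$ for $n=6$.*
3. *The second nonzero eigenvalue of $M$ is $2n$.*
4. *If $M$ is of Clifford type [FKM] and $n>20$, then $C$ has no homogeneous Jacobi field of negative integer degree greater than $-(n-1)/2$.*

Parts 1 and 4 supply the Jacobi field hypotheses of [Si]. We do not treat the two cones with $g=6$, which are unstable, or non-isoparametric cones.

For the example in $S^9$ we recover the index $275$ of [BMS]. For $n=4$, the arXiv version of [BMS] states $39$. Its table omits one eigenvalue of multiplicity ten, which we identify in §4.

**Method.** Rauchenberger–Semmelmann [RS] compute the index of the cubic focal manifolds by turning the Laplacian of the normal bundle into a Casimir operator. Here there is in general no transitive group. Nevertheless, the Laplacians of the unit normal bundles of the *two* focal manifolds behave like Casimir operators: they commute and act algebraically on polynomials. This reduces the problem to matrices of size at most seven. The use of polynomials goes back to Solomon. The comparison with the sphere in §3 adapts the method of Muto and Tang–Yan [TY].

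## 2. Two commuting operators

We recall standard facts from [CR, PT]. Let $m_1,m_2$ be the multiplicities, and put
$$N=m_1+m_2=n/2,\qquad \varepsilon=\sqrt{m_1/N},\qquad \sigma=\sqrt{m_2/N},\qquad V=\mathbb R^{n+2}.$$
The normal bundle of $M$ in $V$ has the parallel frame $x,\nu$. We identify each $w\in\mathbb R^2$ with a parallel normal field $w:M\to V$.

There is an orthonormal basis $u,v$ of $\mathbb R^2$ with the following properties. Write $y=(u+v)/\sqrt2$, $z=(u-v)/\sqrt2$ and $x_\vartheta=\cos\vartheta\,u+\sin\vartheta\,v$. Let $\perp$ interchange $u\leftrightarrow v$ and $y\leftrightarrow z$.

- We have $x=x_\theta$, where $\cos2\theta=\varepsilon$ and $\sin2\theta=\sigma$.
- The curvature distributions $\mathcal E_\alpha$, $\alpha\in\{u,v,y,z\}$, have ranks $m_u=m_v=m_2$ and $m_y=m_z=m_1$. On $\mathcal E_\alpha$, $dw$ is multiplication by $\langle w,\alpha\rangle/\langle x,\alpha\rangle$.
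- The leaves of $\mathcal E_\alpha$ are totally geodesic spheres. Along a leaf, $\alpha^\perp$ and $W_\alpha=\mathbb R\alpha\oplus\mathcal E_\alpha$ are constant, and $\alpha$ traverses the unit sphere of $W_\alpha$.
- The hypersurfaces $x_\vartheta(M)$, $0<\vartheta<\pi/4$, foliate the complement of the focal manifolds $u(M)$ and $y(M)$. These are minimal in the sphere, with normal spaces $W_v$ and $W_z$.
- The antipodal maps $s_\alpha$ of the leaves generate a volume-preserving action of the dihedral group $G$ of order 8. On $\mathbb R^2$, $s_\alpha$ acts as the reflection $\alpha\mapsto-\alpha$.
- There is a quartic form $F$ on $V$ with $F(x_\vartheta)=\cos4\vartheta$.

Let $L_\alpha$ be the Laplacian along the leaves of $\mathcal E_\alpha$, rescaled to unit spheres. It is symmetric, with eigenvalues $j(j+m_\alpha-1)$, and $s_\alpha=(-1)^j$ on the $j$-th eigenspace. The group $G$ permutes the $L_\alpha$. Define
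$$A=\tfrac12(L_u+L_v),\quad A'=\tfrac12(L_u-L_v),\quad B=\tfrac12(L_y+L_z),\quad B'=\tfrac12(L_y-L_z).$$
Since $\Delta=\sum L_\alpha/\langle x,\alpha\rangle^2$,
$$\frac\Delta n=\frac{(1-\varepsilon)L_u+(1+\varepsilon)L_v}{m_2}+\frac{(1-\sigma)L_y+(1+\sigma)L_z}{m_1}=\frac{2(A-\varepsilon A')}{m_2}+\frac{2(B-\sigma B')}{m_1}.\tag{1}$$
"By symmetry" will refer to the exchange $(u,v,m_2,\varepsilon)\leftrightarrow(y,z,m_1,\sigma)$.

**Lemma 3.** *The operator $C_1=2A+B$ commutes with $L_y,L_z$, and $C_2=A+2B$ commutes with $L_u,L_v$. In particular $[A,B]=0$.*

*Proof.* The map $(y,z)$ identifies $M$ with the unit normal bundle of $y(M)$. The horizontal space of the normal connection is $\mathcal E_u\oplus\mathcal E_v\oplus\mathcal E_y$. The connection metric therefore has Laplacian $2L_u+2L_v+L_y+L_z=2C_1$. The projection is a Riemannian submersion with totally geodesic fibres, so this Laplacian commutes with the vertical Laplacian $L_z$ [BB]. Now apply $G$ and symmetry. ∎

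Let $\mathcal F_d$ be the space of polynomials of degree at most $d$ in the components of $u,v:M\to V$, and let $U_d=\mathcal F_d\ominus\mathcal F_{d-1}$. Then $\bigoplus U_d$ is dense in $L^2(M)$, and $-1=s_us_v$ acts on $U_d$ as $(-1)^d$.

Define symmetric operators $\tau_1,\tau_2$ on $\mathrm{Sym}^2V$ by
$$\tau_1(w\otimes w)=\tfrac12 w\otimes w+\tfrac1{16}\operatorname{Hess}F(w),\qquad \tau_2=1-\tau_1.$$
On $\mathrm{Sym}^dV$, let $T_i=\sum_{j<k}\tau_i^{jk}$, where $\tau_i^{jk}$ acts in slots $j,k$. These operators are symmetric and $T_1+T_2=\binom d2$.

**Convention.** For $\Phi\in\mathrm{Sym}^dV$, expressions such as $\Phi(u,\dots,u,v)$ and $\Phi(w)=\Phi(w,\dots,w)$ denote the *projections to $U_d$* of the corresponding functions.

**Lemma 4.** *Each $L_\alpha$ preserves $U_d$, and its kernel there is $\{\Phi(\alpha^\perp):\Phi\in\mathrm{Sym}^dV\}$. Moreover, if $T_i\Phi=t_i\Phi$ for $i=1,2$, then*
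$$C_1\Phi(y)=c_1\Phi(y),\quad C_2\Phi(u)=c_2\Phi(u),\qquad c_i=\tfrac12d(d+n-m_i-1)+t_i.\tag{2}$$

*Proof.* Along a parallel normal field $w$, $\nabla F$ is the parallel normal field given by the gradient of $w_1^4-6w_1^2w_2^2+w_2^4$. Differentiate this and let $w\to v$. This gives $\operatorname{Hess}F(v)=4I+8v\otimes v-16\Pi_u$, where $\Pi_\alpha$ is the projection onto $W_\alpha$. At $y$ and $z$ the sign is reversed. Hence
$$\Pi_\alpha=\tfrac14I+\tau_i(\alpha^\perp\otimes\alpha^\perp),$$
with $i=2$ for $\alpha=u,v$ and $i=1$ for $\alpha=y,z$.

So for a polynomial $f(\alpha,\alpha^\perp)$ of bidegree $(j,d-j)$,
$$L_\alpha f\equiv j(j+m_\alpha-1)f-\big\langle\partial_\alpha^2f,\ \tau_i(\alpha^\perp\otimes\alpha^\perp)\big\rangle\pmod{\mathcal F_{d-1}}.\tag{3}$$
Thus $L_\alpha$ preserves $\mathcal F_d$ and, being symmetric, $U_d$. Formula (3) is triangular in $j$, which gives the kernel.

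On a minimal $k$-dimensional submanifold of the sphere, a form $\Phi$ of degree $d$ satisfies
$$\Delta\Phi=d(d+k-1)\Phi+\operatorname{tr}_{\rm normal}\operatorname{Hess}\Phi-\operatorname{tr}_V\operatorname{Hess}\Phi.\tag{4}$$
Applying this to the focal manifolds gives (2). ∎

We call such a $\Phi$ an *eigenform*. On the joint eigenspace $\{C_1=c_1,\ C_2=c_2\}$,
$$A=\tfrac d2m_2+t_1,\qquad B=\tfrac d2m_1+t_2.\tag{5}$$
By (2), the space $\mathcal N_d=\{\Phi:\Phi(u)=\Phi(y)=0\}$ is $T_i$-invariant.

**Remark 5.** For a Clifford system $P_0,\dots,P_{m_1}$ one has $\Pi_z=\sum P_iy\otimes P_iy$ [FKM]. So if $\Phi(y)\neq0$, then (4) shows that $t_1$ is an eigenvalue of $\sum_{j<k}\sum_iP_i^{(j)}P_i^{(k)}$.

## 3. Degrees at least five

**Proposition 6.** *$\Delta>4n$ on $U_d$ for $d\ge5$.*

*Proof.* Suppose $f\in U_d$, $\|f\|=1$ and $\Delta f=\lambda f$ with $\lambda\le4n$. Put $\ell_\alpha=\langle L_\alpha f,f\rangle$, $c=\cos2\vartheta$, $s=\sin2\vartheta$, and
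$$\mathcal V(\vartheta)=\sum_\alpha\frac{\ell_\alpha}{\langle x_\vartheta,\alpha\rangle^2}=\frac{2\ell_v}{1-c}+\frac{2\ell_y}{1+s}+\frac{2\ell_z}{1-s}+\frac{2\ell_u}{1+c}.$$
Let $h_\alpha$ be the values of the four terms at $\theta$, so that $\sum h_\alpha=\lambda$.

The first two terms are increasing concave functions of $s^{-2}$, and the last two of $c^{-2}$. Their tangent lines at $\theta$ give
$$\mathcal V\le\lambda+4P(s^{-2}-\sigma^{-2})+4Q(c^{-2}-\varepsilon^{-2}),\qquad \frac{4P}{\sigma^2}=\frac{1+\varepsilon}{2\varepsilon}h_v+\frac{\sigma}{2(1+\sigma)}h_y,$$
with $Q$ defined by symmetry. Put $\omega_2=2\varepsilon/(1+\varepsilon)$ and $\omega_1=2\sigma/(1+\sigma)$. Both are at most 1, so
$$\omega_2P/m_2+\omega_1Q/m_1\le\lambda/(2n)\le2.\tag{6}$$

Choose $k,l\ge0$ with $P=k(k+m_2-1)$ and $Q=l(l+m_1-1)$. Use the parallel hypersurfaces to regard $s^kc^lf$ as a function on the sphere, whose volume density is proportional to $s^{m_2}c^{m_1}$. This function is bounded and has finite energy off a set of codimension at least two, so it lies in $H^1$. It is orthogonal to all polynomials of degree at most 4, because these restrict to elements of $\mathcal F_4$ on each parallel hypersurface. Its Rayleigh quotient is therefore at least $5(n+5)$.

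The function $s^kc^l$ is an eigenfunction of the radial Laplacian plus $4P/s^2+4Q/c^2$, with eigenvalue $4(k+l)(k+l+N)$. Put
$$h=\sqrt{m_1m_2},\qquad \eta=N/h,\qquad \mu=\min(k/m_2,\ l/m_1).$$
Then
$$5n+25\le\lambda+4N\Big(\frac k{m_2}+\frac l{m_1}\Big)-4h^2\Big(\frac k{m_2}-\frac l{m_1}\Big)^2\le\lambda+8N\mu+\eta^2.\tag{7}$$

Let $c_0=1+\varepsilon+\sigma\in(2,1+\sqrt2]$. We have $\omega_1m_1+\omega_2m_2=4h/c_0$. By concavity, $\omega_1+\omega_2\le4(c_0-1)/(c_0+1)\le4/c_0$.

Since $P/m_2\ge\mu((1+\mu)m_2-1)$, and similarly for $Q$, (6) gives $\mu(h+\mu h-1)\le c_0/2$. Whether or not $\mu h\ge1$, it follows that $\mu h\le c_0/2$. As $c_0\le2+\varepsilon\sigma=2+1/\eta$, we get $8N\mu\le8\eta+4$.

Finally, $\eta^2\le N^2/(N-1)\le N+2$, so $n\ge2\eta^2-4$. Now (7) gives
$$\lambda\ge4n+(\eta-4)^2+1,$$
a contradiction. ∎

## 4. Degrees at most two

The space $U_0$ consists of the constants. The space $U_1$ has dimension $2(n+2)$ and is spanned by the $\langle e,x\rangle$ and $\langle e,\nu\rangle$, with eigenvalues $n$ and $3n$.

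For $d=2,3$ we will count eigenvalues using
$$\operatorname{codim}\mathcal N_d\le r_d\le\operatorname{rank}\big(\Phi\mapsto\Phi(x)\in U_d\big).\tag{8}$$
The first inequality holds because $\mathcal N_2$ contains $|w|^2$, and $\mathcal N_3$ contains $|w|^2\langle e,w\rangle$ and $\partial_eF$. For the second, a form vanishing on $M$ vanishes on four lines in every normal plane, so it is zero if $d\le3$. The kernel in (8) thus has dimension at most $\dim U_{d-2}$.

For an eigenform of degree 2 or 3, put
$$a=1+\frac{t_1}{m_2},\quad a'=1+\frac{1+t_2}{m_2},\quad b=1+\frac{t_2}{m_1},\quad b'=1+\frac{1+t_1}{m_1}.$$

**Proposition 7.** *The eigenvalues of $\Delta$ on $U_2$ that are at most $4n$ consist of $r_2$ eigenvalues in $[2n,2n+4)$, and $4n$ with eigenspace $\{\langle\Omega x,\nu\rangle\}$.*

*Proof.* The rotational functions $\langle\Omega x,\nu\rangle=\pm\langle\Omega u,v\rangle$ satisfy $L_\alpha=m_\alpha$ for all $\alpha$, so they have eigenvalue $4n$. The rest of $U_2$ is spanned by
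$$S=\Phi(u)+\Phi(v)=\Phi(y)+\Phi(z),\quad D=\Phi(u)-\Phi(v)=2\Phi(y,z),\quad E=\Phi(y)-\Phi(z)$$
for eigenforms $\Phi$. These three functions are orthogonal.

By (2), (3), (5) and $L_v\Phi(u)=0$,
$$AS=A'D=m_2aS,\quad AD=A'S=m_2a'D,\quad BD=m_1D,\quad B'D=0,$$
and symmetrically for $E$.

If $S=0$, then $a'D=b'E=0$. Since $m_2a'+m_1b'=N+3$, at most one of $D,E$ is nonzero, and it has eigenvalue $2n$.

If $S\neq0$, then $a,b\ge0$. From $a\|S\|^2=a'\|D\|^2$ and $a+a'>0$ we get $a'>0$, and likewise $b'>0$. On the span of $S,D,E$, the operator $\Delta/(2n)$ is a direct summand of
$$H=\begin{pmatrix}a+b&-\varepsilon\sqrt{aa'}&-\sigma\sqrt{bb'}\\-\varepsilon\sqrt{aa'}&a'+1&0\\-\sigma\sqrt{bb'}&0&b'+1\end{pmatrix}.\tag{9}$$
The matrix $H-1$ is positive definite, since its Schur complement is $\sigma^2a+\varepsilon^2b-1=1/N$.

Put $k_i=1+t_i$, so that $k_1+k_2=3$. Then
$$Nm_1m_2\det(H-2)=k_1k_2-3m_1m_2-2m_1k_1-2m_2k_2.$$
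This is negative. If both $k_i>0$, use $k_1k_2\le9/4$. If, say, $k_2\le0$, use $-k_2<m_1$, which follows from $b\ge0$. Since $H-2$ has a positive diagonal entry, its signature is $(+,+,-)$.

Thus each eigenform contributes at most one eigenvalue $\le4n$, and that eigenvalue is at least $2n$.

For every $\Phi$ we have $\Phi(x)=\frac12(S+\varepsilon D+\sigma E)$, and $(\Delta-2n)\Phi(x)=2S$ by (4). So the Rayleigh quotient of $\Phi(x)$ is at most $2n+4$. For eigenforms the inequality is strict, because $a$ and $b$ cannot both vanish. Now (8) gives the count. ∎

For $n=4$ and $t_1=0$, (9) gives the least root $10.26\ldots$ of $\lambda^3-80\lambda^2+1888\lambda-12032$. It comes from the ten quadratic forms in $\mathrm{Sym}^2_0\mathbb R^2\otimes\mathrm{Sym}^2_0\mathbb R^3$. This is the eigenvalue absent from the table in [BMS].

## 5. Degree three

**Proposition 8.** *On $U_3$ we have $\Delta>3n$, and $4n$ is not an eigenvalue. The number of eigenvalues in $(3n,4n)$ is as in Theorem 1. Moreover, $2C_1\ge m_1+6m_2+4$ on $U_3\cap\ker L_z$.*

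### 5.1 Reduction to a matrix

Since $-1\in G$ acts as $-1$, we have $U_3=\mathcal M\otimes\mathbb R^2$ with $\mathcal M=\operatorname{Hom}_G(\mathbb R^2,U_3)$. There are symmetric operators $\mathsf o,\mathsf e$ on $\mathcal M$ such that $L_u$ acts as $\mathsf o$ on $\mathcal M\otimes u$ and as $\mathsf e$ on $\mathcal M\otimes v$. For $L_v$ the roles are reversed. Thus $\mathsf o+\mathsf e=2A$.

Let $Z$ and $X$ be the reflections of $\mathbb R^2$ fixing $u$ and $y$ respectively, and put $J=\varepsilon Z+\sigma X$. Then $Jx=x$ and $J\nu=-\nu$.

For an eigenform $\Phi\notin\mathcal N_3$, define $p,q\in\mathcal M$ by $p(u)=\Phi(u)$ and $q(y)=\Phi(y)$. Then $3\Phi(u,v,v)=(2q-p)(u)$, and (3) gives
$$\mathsf ep=0,\qquad \mathsf eq=2(m_2+1)q-m_2a'p,\qquad \mathsf o(2q-p)=m_2(2q-p).\tag{10}$$
Together with (2) and symmetry, this yields
$$(2A-3m_2-2)q+(2B-3m_1-2)p=0,\tag{11}$$
$$2(m_2+1)\langle p,q\rangle=m_2a'|p|^2,\qquad 2(m_1+1)\langle p,q\rangle=m_1b'|q|^2.\tag{12}$$

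Since $m_2a'+m_1b'=N+5$, we have $\langle p,q\rangle\ge0$. So $q\ne0$ implies $b'\ge0$, and then
$$2c_1=6+3m_1+6m_2+2t_1\ge m_1+6m_2+4.$$
This proves the last assertion of the proposition.

*The pure case $\langle p,q\rangle=0$.* By (12), one of $p,q$ vanishes, say $q$. By (10) and its symmetric version, $U(\Phi)=p\otimes\mathbb R^2$ is invariant. On it, $\Delta/n$ has eigenvalues
$$4+\frac2{m_1}\pm\sqrt{\varepsilon^2+\sigma^2(1+2/m_1)^2}.\tag{13}$$
Both exceed 3, and the larger exceeds 4.

*The mixed case $\langle p,q\rangle>0$.* Here $a',b'>0$. Write $p=p_++p_-$ and $q=q_++q_-$, where $p_+,q_+$ are the projections to $\{C_1=c_1,C_2=c_2\}$. Then $\langle p_+,q_+\rangle=\langle p,q\rangle>0$. By (5) and (11),
$$(t_1-1)q_++(t_2-1)p_+=0,\qquad 2Bp_-=(3m_1+2)p_-,\qquad 2Aq_-=(3m_2+2)q_-.$$
So $p_+$ is a positive multiple of $q_+$, and $t_2\notin[1,2]$.

Put $\gamma=1/(t_2-1)$ and $\gamma'=1/(t_1-1)$. Since $\mathsf e$ commutes with $C_2$, (10) gives
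$$\mathsf eq_-=2(m_2+1)q_-,\qquad \mathsf ep_+=-\mathsf ep_-=m_2\big[(1+\gamma)a\,p_+-(1-\gamma)a'p_-\big].$$
In particular,
$$(1+\gamma)a|p_+|^2=(1-\gamma)a'|p_-|^2.\tag{14}$$
Also, $2A$ equals $m_2(1+2a)$ on $p_+$ and $m_2(1+2a')$ on $p_-$.

Hence $U(\Phi)=\operatorname{span}(p_+,p_-,q_-)\otimes\mathbb R^2$ is invariant. Normalize these three orthogonal vectors, and conjugate the second copy of $\mathbb R^2$ by $Z$ and the third by $X$. By (1), $(\Delta-4n)/(2n)$ becomes the symmetric block matrix $\mathcal H$ with
$$\begin{aligned}
\mathcal H_{00}&=-1-\tfrac12J+a(1+\gamma\varepsilon Z)+b(1+\gamma'\sigma X),\\
\mathcal H_{11}&=-\tfrac12J+a'(1-\gamma\varepsilon Z)+(1-\sigma X)/m_1,\\
\mathcal H_{22}&=-\tfrac12J+b'(1-\gamma'\sigma X)+(1-\varepsilon Z)/m_2,\\
\mathcal H_{01}&=-\varepsilon\sqrt{(1-\gamma^2)aa'},\qquad \mathcal H_{02}=-\sigma\sqrt{(1-\gamma'^2)bb'},\qquad \mathcal H_{12}=0.
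\end{aligned}$$
If $p_-$ or $q_-$ vanishes, its block is decoupled and is to be omitted.

### 5.2 Two estimates for $\mathcal H$

By symmetry, assume $t_2<1$. Then $a>0$, and $\mathsf e\ge0$ forces $1+\gamma\ge0$, that is, $\rho:=-t_2\ge0$. The symmetric positivity condition forces $b\ge0$, that is, $\rho\le m_1$. Put
$$\delta=-\gamma=\frac1{1+\rho},\qquad\text{and note that}\qquad\gamma'=\frac1{2+\rho}.$$
We have $a,b'>1$, $a'\le2$, $b\le1$, and $\sigma^2a+\varepsilon^2b=1+3/N$.

**Claim 1: $\mathcal H+\frac12>0$.** We have $\mathcal H_{11}+\frac12\ge a'(1+\delta\varepsilon Z)>0$ and $\mathcal H_{22}+\frac12\ge b'(1-\gamma'\sigma X)>0$. The Schur complement is therefore at least $R-xx^T$, where
$$R=a\sigma^2(1+\delta\varepsilon Z)^{-1}+b\varepsilon^2(1-\gamma'\sigma X)^{-1}>0.$$
For a positive definite matrix $Y$, one has $Y^{-1}\ge xx^T/\langle Yx,x\rangle$. Hence
$$R\ge\Big(\frac{a\sigma^2}{1+\delta\varepsilon^2}+\frac{b\varepsilon^2}{1-\gamma'\sigma^2}\Big)xx^T=\Big(1+\frac{3+2\rho}{N(1+\rho)+m_1}\Big)xx^T.$$
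So $R-xx^T>0$.

**Claim 2: $\mathcal H$ has at most one nonpositive eigenvalue.** The matrices $1+\varepsilon Z$ and $1+\sigma X$ are at least $xx^T$. The matrices $1-\varepsilon Z$ and $1-\sigma X$ are at least $\nu\nu^T$. Therefore $\mathcal H\ge\mathcal H^x\oplus\mathcal H^\nu$, where these $3\times3$ matrices have the same off-diagonal entries as $\mathcal H$, and diagonals
$$\begin{aligned}
\mathcal H^x&:\quad a(1-\delta)+b-\tfrac32,\qquad a'-\tfrac12,\qquad b'(1-\gamma')-\tfrac12;\\
\mathcal H^\nu&:\quad a+b(1-\gamma')-\tfrac12,\qquad a'(1-\delta)+\tfrac12,\qquad b'+\tfrac12.
\end{aligned}$$

Since $a'\delta(1-\delta)\le\frac12$, the Schur complement of $\mathcal H^\nu$ is at least
$$\sigma^2a+b(1-\gamma')(\varepsilon^2-\sigma^2\gamma')-\tfrac12\ \ge\ \sigma^2a+\tfrac12\varepsilon^2b-\tfrac14\sigma^2-\tfrac12>0.$$
So $\mathcal H^\nu>0$.

It remains to find a positive definite $2\times2$ principal submatrix of $\mathcal H^x$. Its last diagonal entry is positive. If $a'>\frac12$, the indices $1,2$ work.

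Otherwise $m_2\le2(\rho-1)$, and
$$a(1-\delta)\ge\frac{\rho(3\rho+1)}{2(\rho^2-1)}>\frac32.$$
The first diagonal entry then exceeds $b$. So the indices $0,2$ work provided that $b'(1-\gamma')(\varepsilon^2-\sigma^2\gamma')\ge\frac12$. Using $m_1\ge\rho$ and $m_2\le2(\rho-1)$, this quantity is
$$\frac{m_1+4+\rho}{N}\cdot\frac{\rho+1}{\rho+2}\Big(1-\frac{m_2}{m_1(\rho+2)}\Big)\ge\min\Big(1,\frac{2\rho+4}{3\rho-2}\Big)\frac{(\rho+1)(\rho^2+2)}{\rho(\rho+2)^2}>\frac12.$$
The last inequality amounts to $\rho^3-2\rho^2+4>0$ and $\rho^3+12\rho+8>0$. This proves Claim 2.

### 5.3 Counting

On the orthogonal complement of $\sum U(\Phi)$ in $U_3$, Lemma 4 gives $L_\alpha\ge m_\alpha$. Equality cannot hold for both $u$ and $v$, because $s_us_v=-1$. So $\Delta>4n$ there.

Consequently $\Delta>3n$ on $U_3$, and by (8) there are at most $r_3$ eigenvalues $\le4n$.

*Suppose $N\ge4$.* Expansion and (4) give
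$$\Phi(x)=\varepsilon\,p(Zx)+\sigma\,q(Xx),\qquad(\Delta-3n)\Phi(x)=4(p+q)(x).$$
The Rayleigh quotient of $\Phi(x)$ is thus $3n+4+4N\chi$, where
$$\chi=\frac{\langle p,q\rangle}{m_1|p|^2+m_2|q|^2}.$$
For an eigenform, (12) and the AM–GM inequality give
$$\chi\le\frac{N+5}{8\sqrt{m_1m_2(m_1+1)(m_2+1)}}\le\frac{N+5}{8\sqrt{2N(N-1)}}<\frac14.$$
By (2) and (10), the vectors $p,q$ belonging to different eigenvalues of $T_2$ are orthogonal. So $\chi<\frac14$ for every $\Phi\notin\mathcal N_3$, and the Rayleigh quotient is less than $3n+4+N\le4n$. By (8), exactly $r_3$ eigenvalues are less than $4n$, and none equals $4n$.

*Suppose $N=2$ or $3$.* Take $m_1=1$ and $m=m_2$. By Takagi's classification for multiplicity one [Ta], $M$ comes from the Clifford system $Z\otimes1$, $X\otimes1$ on $\mathbb R^2\otimes\mathbb R^{N+1}$. The focal manifold $y(M)$ is the Stiefel manifold of 2-frames.

The operator of Remark 5 has eigenvalues $0$ and $4$ on $\mathrm{Sym}^3\mathbb R^2\otimes\mathrm{Sym}^3\mathbb R^{N+1}$, and $-2$ on its complement. For $t_1=-2$ we have $b'=0$, which is the pure case.

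So the mixed eigenforms are those with $t_1=0$ or $4$. Modulo $\mathcal N_3$, the map $\Phi\mapsto\Phi(y)$ identifies their span with $\mathrm{Sym}^3\mathbb R^2\otimes\mathrm{Sym}_0^3\mathbb R^{N+1}$. This has dimension $28$ for $N=2$ and $64$ for $N=3$.

For these forms $q_-=0$, by the symmetric version of (14). The matrix $2\mathcal H$ is then $4\times4$, and its off-diagonal scalar has square $3(m+4)/(mN)$. Its diagonal blocks and determinants are:

| $t_1$ | $2\mathcal H_{00}$ | $2\mathcal H_{11}$ | det, $m=1$ | det, $m=2$ |
|---|---|---|---|---|
| $0$ | $8-9\sigma X$ | $4+\frac8m-(2+\frac4m)\varepsilon Z-3\sigma X$ | $1269$ | $131/3$ |
| $4$ | $\frac8m-(2+\frac4m)\varepsilon Z-\sigma X$ | $4-3\sigma X$ | $77$ | $1$ |

The determinants are positive, so $\mathcal H>0$ by Claim 2.

In both pure cases, the smaller value in (13), or in its symmetric version, is less than 4. The corresponding eigenfunctions depend injectively on $\Phi$ modulo $\mathcal N_3$. The counts are therefore $44-28=16$ and $104-64=40$. This proves Proposition 8. ∎

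## 6. Degree four

**Proposition 9.** *$\Delta>4n$ on $U_4$.*

### 6.1 A comparison operator

On $U_4$ we have $s_u=s_v$ and $s_y=s_z$. Split
$$U_4=\mathsf S\oplus\mathsf D\oplus\mathsf E\oplus\mathsf O$$
according to the signs $(s_u,s_y)=(+,+),(+,-),(-,+),(-,-)$. The operators $A,B$ preserve the summands. The operator $A'$ interchanges $\mathsf S\leftrightarrow\mathsf D$ and $\mathsf E\leftrightarrow\mathsf O$, while $B'$ interchanges $\mathsf S\leftrightarrow\mathsf E$ and $\mathsf D\leftrightarrow\mathsf O$.

By (1),
$$K:=\frac{\Delta-4n}4=\frac{A-\varepsilon A'}{\sigma^2}+\frac{B-\sigma B'}{\varepsilon^2}-2N.$$
For $f=f_E+f_O\in\mathsf E\oplus\mathsf O$, put $\tilde f=\varepsilon f_E+f_O$. Then
$$\langle(A-m_2-\varepsilon A')f,f\rangle=\sigma^2\langle(A-m_2)f_E,f_E\rangle+\langle(L_v-m_2)\tilde f,\tilde f\rangle.$$
The last term is nonnegative, since $\tilde f$ is odd under $s_v$.

This and the symmetric inequality give $K\ge K_0\oplus0_{\mathsf O}$, where
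$$K_0=\frac{A-\varepsilon A'}{\sigma^2}\Big|_{\mathsf S\oplus\mathsf D}+\frac{B-\sigma B'}{\varepsilon^2}\Big|_{\mathsf S\oplus\mathsf E}-2N\big|_{\mathsf S}+(B-m_1-N)\big|_{\mathsf D}+(A-m_2-N)\big|_{\mathsf E}.$$

### 6.2 $K_0$ is positive definite

For $\Phi\in\mathrm{Sym}^4V$, write $\Phi(u)=p+D$ and $\Phi(y)=q+E$, with $p,q\in\mathsf S$, $D\in\mathsf D$ and $E\in\mathsf E$. Then $\Phi(v)=p-D$, and $L_v\Phi(u)=0$ gives
$$A'D=Ap,\qquad A'p=AD.\tag{15}$$

**A second operator on quartics.** On $\mathrm{Sym}^4V$ define
$$R_1=\mathrm{Sym}\circ\tau_2^{12}\tau_2^{34},\qquad R_2=\mathrm{Sym}\circ(\tau_2^{12})^2,$$
$$R_\pm=6(R_2\pm R_1)=3\,\mathrm{Sym}\circ(\tau_2^{12}\pm\tau_2^{34})^2.$$
Both $R_\pm$ are positive semidefinite. The operator $R_-$ is unchanged when $\tau_2$ is replaced by $\tau_1$.

For $\Gamma=\Phi(u,u,\tau_2(v\otimes v))$, (3) gives
$$\begin{aligned}
L_u\Phi(u)&=4(m_2+3)\Phi(u)-12\Gamma,\\
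L_u\Gamma&=2(m_2+1)\Gamma-2(R_1\Phi)(v),\\
L_v\Gamma&=2(m_2+1)\Gamma-2(R_2\Phi)(u).
\end{aligned}$$
Put $\tilde A=A-2m_2-4$. Adding and subtracting the same identities with $u,v$ interchanged gives
$$\tilde A^2p=4p+p[R_+\Phi],\qquad \tilde A^2D=4D+D[R_-\Phi],\qquad A'(2-\tilde A)D=p[R_-\Phi].\tag{16}$$
Here the brackets indicate the form to which $p$ or $D$ belongs.

By (16), $(R_-\Phi)(u)$ is obtained from $\Phi(u)$ by an operator commuting with $C_2$. The symmetric statement holds for $y$. So $R_-$ preserves $\mathcal N_4$ and commutes with $T_2$ on the quotient. Both operators are diagonalizable there.

Let $\Phi$ represent a joint eigenvector, with $R_-$-eigenvalue $\rho^2-4$, where $\rho\ge2$. Then $D=D_\rho+D_{-\rho}$ with $\tilde AD_i=iD_i$. By (15) and (16),
$$A'D_i=\frac{i+2}{2i}(A+2-i)p,\qquad i=\pm\rho.\tag{17}$$
Decompose $E=E_\rho+E_{-\rho}$ in the same way.

**Decomposing $p$ and $q$.** Put $t=2-t_2$. Since $q=\frac12p+\frac32\Phi(u,u,v,v)$, (2) and (3) give
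$$(A-2m_2-2)q=\tfrac12(\tilde A+t)p=-(B-2m_1-2)p,\qquad A'q=\tfrac12(A+2-t)D.\tag{18}$$
Define $p_\pm,q_\pm$ as in §5.1. By (5) and (18),
$$\tilde Ap_\pm=\pm t\,p_\pm,\qquad t\,p_+=(t+2)q_+.$$

On the space of all $p[\Phi]$, the operator $\tilde A^2$ is a quotient of $4+R_+$, so its eigenvalues are at least 4. Hence $p\ne0$ implies $|t|\ge2$. By symmetry, $q\neq0$ implies $|t+2|\ge2$. It follows that $p_+$ and $q_+$ either both vanish or are positive multiples of each other.

Since $A'$ commutes with $C_2$, (18) gives $A'q_-=0$. If $p\ne0$, write $p_{(j)}$ for the component of $p$ with $\tilde A=j$, where $j=\pm t$. Then (15) and (18) give
$$A'p_{(j)}=\frac{j+2}{2j}(A+2-j)D.$$
Comparing with (17),
$$\langle A'p_{(j)},D_i\rangle=\frac{j+2}{2j}(2m_2+6+i-j)\|D_i\|^2=\frac{i+2}{2i}(2m_2+6+j-i)\|p_{(j)}\|^2.$$
Both fractions are nonnegative, and at least one of the two parenthesized factors is positive. So this inner product is nonnegative. The symmetric statements hold for $B'$.

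**A positive supersolution.** The nonzero vectors among $p_+,p_-,q_-,D_{\pm\rho},E_{\pm\rho}$ are therefore an orthogonal basis of a $K_0$-invariant space $U(\Phi)$. In this basis, all off-diagonal entries of $K_0$ are nonpositive.

By (2), (15) and (18),
$$K_0\big(\varepsilon^2p+\sigma^2q+\varepsilon D+\sigma E\big)=2p+2q+3\varepsilon D+3\sigma E.$$
Indeed, the $\mathsf S$-component is $Aq+Bp-2m_1p-2m_2q$, and the $\mathsf D$-component is $\varepsilon\big[\frac12(C_2-t_2)-m_1-N\big]D$.

Both vectors in this identity have strictly positive coordinates. A symmetric matrix with nonpositive off-diagonal entries that maps a positive vector to a positive vector is positive definite. This is the discrete form of Barta's argument: after rescaling the basis, the matrix is strictly diagonally dominant. So $K_0>0$ on each $U(\Phi)$, and hence on their sum.

If $f=f_S+f_D+f_E$ is orthogonal to this sum, then $f_S+f_D$ is even under $s_u$ and $s_v$, and orthogonal to $\ker L_u$ and $\ker L_v$. So the first term of $K_0$ contributes at least $2(m_2+1)\sigma^{-2}\|f_S+f_D\|^2$. The second term is bounded in the same way. Thus $\langle K_0f,f\rangle\ge N\|f\|^2$, and $K_0>0$.

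### 6.3 Excluding equality

We now know that $K\ge0$ and $\ker K\subset\mathsf O$. Let $f\in\ker K$. It is odd under every $s_\alpha$, so (1) forces $L_\alpha f=m_\alpha f$ for all $\alpha$. By symmetry, assume $m_1\le m_2$.

Let $\xi:M\to V$ be the average of $fz$ over the leaves of $\mathcal E_z$. It takes values in $W_z$, so it is a normal field of the focal manifold $y(M)$. Since $f$ is linear on these leaves, $f=(m_1+1)\langle\xi,z\rangle$.

For $\beta\neq z$,
$$L_\beta(fz)\equiv m_\beta fz+m_\beta\langle z,\beta\rangle f\beta\pmod{\mathcal E_\beta}.$$
Averaging commutes with $C_1$, and $\int\langle fz,\xi\rangle=\|\xi\|^2$. Therefore
$$\langle2C_1\xi,\xi\rangle=\big\langle(2L_u+2L_v+L_y)(fz),\xi\big\rangle=(m_1+6m_2)\|\xi\|^2.\tag{19}$$

The components of $fz$ are odd, lie in $\mathcal F_5$, and are orthogonal to $\mathcal F_2$. So the components of $\xi$ lie in $(U_3\oplus U_5)\cap\ker L_z$.

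On $U_3\cap\ker L_z$, Proposition 8 gives $2C_1>m_1+6m_2$.

For nonzero $\varphi\in U_5\cap\ker L_z$, we have $\langle A'\varphi,\varphi\rangle=0$, because $A'$ anticommutes with $s_z$. Also $(1-\sigma)/m_1\le1/(2m_2)$. By (1) and Proposition 6,
$$\langle2C_1\varphi,\varphi\rangle\ge\frac{2m_2}n\langle\Delta\varphi,\varphi\rangle>8m_2\|\varphi\|^2\ge(m_1+6m_2)\|\varphi\|^2.$$

Hence (19) forces $\xi=0$, and so $f=0$. This proves Proposition 9. ∎

## 7. Proofs of the main results

Theorem 1 follows from the description of $U_0$ and $U_1$ and from Propositions 6–9.

*Proof of Corollary 2.* Since $|\mathrm{II}|^2=3n$, the Jacobi operator of $M$ is $\Delta-4n$. A function $r^\gamma f$ is a Jacobi field on $C$ exactly when
$$\Delta f=\big(3n+\gamma(\gamma+n-1)\big)f.$$
So Theorem 1 gives strong integrability and part 2. Together with Solomon's eigenvalue $2n$ [So2], it gives part 3.

For local rigidity, rotate a nearby minimal hypersurface so that its graph function $f$ is orthogonal to the rotational Jacobi fields. This is possible by the implicit function theorem. These fields are the whole kernel, so Schauder estimates give $\|f\|_{2,\alpha}\le c\|f\|_{2,\alpha}^2$. Hence $f=0$.

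For part 4, the degrees $-1,-2,-3$ correspond to the eigenvalues $2n+2$, $n+6$ and $12$. The remaining degrees correspond to values at most $20-n<0$. Theorem 1 excludes all of these except $2n+2$, which could only come from (9).

Put $\delta=1/(2N)$. Then
$$\det(H-1-\delta)=\delta\big[(a'-\delta)(b'-\delta)-\varepsilon^2a(b'-\delta)-\sigma^2b(a'-\delta)\big].$$
By Remark 5, $t_1$ is an eigenvalue of a sum of commuting involutions, so it is an integer. Hence $4N^2m_1m_2$ times the bracket is an integer, and it is congruent to $m_1^2$ modulo $N$. Vanishing would force $N\mid m_1^2$.

But $N\ge11$, and by [FKM], $N+1$ is divisible by the Clifford module dimension. For $m_1=4,\dots,17$ these dimensions are
$$4,\ 8,\ 8,\ 8,\ 8,\ 16,\ 32,\ 64,\ 64,\ 128,\ 128,\ 128,\ 128,\ 256.$$
In none of these cases does $m_1^2$ have such a divisor $N$. For $m_1\le3$ or $m_1\ge18$, we have $N>m_1^2$. So $2n+2$ is not an eigenvalue. ∎
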